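\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\As}{{\rm As}}
\newcommand{\Inn}{{\rm Inn}}
\newcommand{\bInn}{\overline{\rm Inn}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\Img}{{\rm Im}\,}
\newcommand{\ZO}{\mathbb{Z}^{\oplus\mathcal{O}_X}}

\title[The structure groups of Yang--Baxter solutions]{Computing the structure groups of left non-degenerate Yang--Baxter solutions from homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ishikawa described the associated group of a rack as a central extension determined by second group homology. We extend this description, including the extension class, to the structure group of every left non-degenerate set-theoretic solution of the Yang--Baxter equation, finite or not and bijective or not. We show that non-degeneracy on one side cannot be omitted, and apply the result to finite solutions, Alexander solutions, and skew braces.
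\end{abstract}
\maketitle

%------------------------------------------------------------------
\section{Introduction}
A \textit{solution} (of the set-theoretic Yang--Baxter equation) is a nonempty set $X$ with a map $r(x,y)=(\lambda_x(y),\rho_y(x))$ from $X^2$ to itself such that $r_1r_2r_1=r_2r_1r_2$ on $X^3$, where $r_1=r\times{\rm id}$ and $r_2={\rm id}\times r$. It is \textit{left} (resp. \textit{right}) \textit{non-degenerate} if all $\lambda_x$ (resp. all $\rho_y$) are bijective. Its basic invariant is the \textit{structure group} \cite{ess}
$$G(X,r)=\langle e_x\ (x\in X)\mid e_xe_y=e_{\lambda_x(y)}e_{\rho_y(x)}\rangle.$$
A rack, and in particular a quandle, gives the solution $r(x,y)=(y,x*y)$, whose structure group is the associated group $\As(X)$. Ishikawa \cite[Theorem 3.1]{ish} determined this group for every rack. If $\bInn(X)$ denotes its image in $\As(X)_{\rm ab}\times\Inn(X)$, then $\As(X)$ is the central extension of $\bInn(X)$ by
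\begin{equation}\label{ish-eq}
H_2(\bInn(X))\Big/\sum_{x\in X}\langle\bar s_x,\Stab_{\bInn(X)}(x)\rangle
\end{equation}
classified by the quotient map. Here $\bar s_x$ is the image of $e_x$, and $\langle-,-\rangle$ is the Pontryagin product. For conjugation-invariant subsets of finite groups, such quotients go back to Ellenberg, Venkatesh, and Westerland \cite{evw} and Wood \cite{woo}. For connected quandles, Nosaka \cite{nos} has recently obtained them from a homotopy model of the rack space.

For general solutions, less is known. If $r$ is bijective and non-degenerate on both sides, a bijective $1$-cocycle identifies $G(X,r)$, as a set, with the associated group of a rack \cite{ess,lyz,sol}; see also \cite{lv2}. The problem can then be referred to racks. With left non-degeneracy alone, such a bijection exists between the corresponding monoids \cite{lv1,jkv,cjvv}, and finite solutions have been studied by this means \cite{cjkv}. However, the bijection does not pass to the groups. For instance, the solution $r(x,y)=(xy,1)$ on a group $Q$ has structure group $Q\times\Z$, while the corresponding associated group is $\Z$.

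In this paper, we extend Ishikawa's theorem to all left non-degenerate solutions, with no further hypothesis (Theorem \ref{main-thm}). Reversing the order of the factors covers the right non-degenerate ones. The idea is to replace $\bInn(X)$ by a monoid $N$ of transformations which carries two multiplications. One multiplication gives a quotient $\Gamma$ of $G(X,r)$. The other computes the kernel, which is abelian and isomorphic to
$$H_2(N)/(\Img\tau_*+\Img j_*).$$
Here $\tau_*$ generalizes the Pontryagin products, and $j_*$ is a new term coming from a second homotopy group. The extension is given by an explicit cocycle. If $X$ is finite or $r$ is surjective, the new term vanishes and only group homology is needed (Theorem \ref{tame-thm}); for racks we recover (\ref{ish-eq}) and its extension class. We also show that in general neither the new term nor the monoids can be avoided, and that for degenerate solutions even the commutativity of the kernel fails (Section \ref{sharp-sec}).

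Theorem \ref{main-thm} has the following consequences. In the first, $\mathcal{O}_X$ is the set of components of the derived operation (Section \ref{pre-sec}), and $H$ is a finite permutation group read off from $r$ (Section \ref{fin-sec}). We write $L$ for the group generated by the $\lambda_x$.

\begin{thm}\label{fin-thm0}
Let $(X,r)$ be a finite left non-degenerate solution. Then $G(X,r)$ is an extension of the finite group $\langle(\bar s_x,\lambda_x)\mid x\in X\rangle\subset H\rtimes L$ by
$$\Z^{|\mathcal{O}_X|}\oplus\Big(H_2(H)\Big/\sum_{x\in X}\langle\bar s_x,\Stab_H(x)\rangle\Big).$$
\end{thm}

For an endomorphism $T$ of an abelian group $V$, let $V_T$ and $V^T$ be the cokernel and the kernel of $1-T$. On exterior squares, $T$ acts diagonally.

\begin{thm}\label{alex-thm0}
Let $\mu$ be an automorphism of an abelian group $V$, let $\nu$ be any endomorphism commuting with $\mu$, and put $T=\mu\nu$. The structure group of $r(x,y)=((1-T)x+\mu y,\nu x)$ is an extension of $\langle([x],\lambda_x)\mid x\in V\rangle\subset\Z^{\oplus V_T}\rtimes L$ by
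$$(\Lambda^2(1-T)V)_T\oplus((1-T)V)^T.$$
If $1-T$ is surjective, the quotient is $V\rtimes_\mu\Z$.
\end{thm}

For a group $B$, let $B_0(B)$ be the quotient of $H_2(B)$ by all Pontryagin products. This is the homological Bogomolov multiplier \cite{mor}.

\begin{thm}\label{br-thm0}
The structure group of the solution attached to a skew brace $(B,\cdot,\circ)$ is an extension of $(B,\circ)$ by $B_0(B,\cdot)\oplus{\rm Ker}(\Z^{\oplus\mathcal{C}}\to(B,\cdot)_{\rm ab})$, where $\mathcal{C}$ is the set of conjugacy classes of $(B,\cdot)$.
\end{thm}

Section \ref{pre-sec} collects what we need on solutions and on the homology of monoids. Section \ref{main-sec} contains the main theorem, its group-theoretic form, and the counterexamples. The three theorems above are proved in Section \ref{ap-sec}.

Throughout, omitted coefficients are $\Z$, and $\Z Y$ is the free abelian group on a set $Y$. Maps acting on the right are composed from left to right.

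%------------------------------------------------------------------
\section{Preliminaries}\label{pre-sec}
Let $r(x,y)=(\lambda_x(y),\rho_y(x))$ be a map such that every $\lambda_x$ is bijective. Its \textit{derived operation} $*$ is defined by
\begin{equation}\label{der-eq}
r(x,\lambda_x^{-1}(y))=(y,\lambda_y^{-1}(x*y)).
\end{equation}
The next lemma is well known (cf. \cite{sol,lv1,cjvv}). We prove it to fix conventions.

\begin{lem}\label{der-lem}
The map $r$ is a solution if and only if, for all $x,y,z\in X$,
\begin{itemize}
\item[(S1)] $\lambda_x\lambda_{\lambda_x^{-1}(y)}=\lambda_y\lambda_{\lambda_y^{-1}(x*y)}$,
\item[(S2)] $\lambda_x(y*z)=\lambda_x(y)*\lambda_x(z)$,
\item[(S3)] $(x*y)*z=(x*z)*(y*z)$.
\end{itemize}
\end{lem}
\begin{proof}
The first coordinate of $r_1r_2r_1=r_2r_1r_2$ is (S1), so we assume (S1). Put $y*_xz=\lambda_x(\lambda_x^{-1}(y)*\lambda_x^{-1}(z))$. Conjugation by the bijection $(a,b,c)\mapsto(a,\lambda_a(b),\lambda_a\lambda_b(c))$ turns $r_1$ and $r_2$ into the maps sending $(x,y,z)$ to $(y,x*y,z)$ and $(x,z,y*_xz)$. The equation becomes
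$$(z,\;y*z,\;(x*y)*_yz)=(z,\;y*_xz,\;(x*z)*_z(y*_xz)).$$
The second coordinate is (S2), and given (S2) the third is (S3).
\end{proof}

Let $\mathcal{O}_X$ be the quotient of $X$ by the equivalence relation generated by $x\sim x*y$, and let $[x]$ be the class of $x$. The group $\As(X)=\langle X\mid xy=y(x*y)\rangle$ has abelianization $\ZO$.

Next, let $M$ be a monoid. We write $m\mapsto\bar m$ for the universal homomorphism $M\to U(M)$ to a group. For a right $M$-module $V$, the homology $H_*(M;V)={\rm Tor}_*^{\Z M}(V,\Z)$ is computed by the normalized bar complex $C_*(M;V)$, in which
$$\partial(v[m])=vm-v,\qquad\partial(v[m|n])=vm[n]-v[mn]+v[m],$$
and so on. For a left $U(M)$-module $V$, we identify normalized cochains $M^k\to V$ with $U(M)$-homomorphisms $C_k(M;\Z U(M))\to V$. The following two lemmas are standard; the first is a form of Hopf's theorem (cf. \cite[II.5]{bro}).

\begin{lem}\label{hopf-lem}
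Put $U=U(M)$. The inflation $H^2(U;V)\to H^2(M;V)$ is injective. A $2$-cocycle represents an element of its image if and only if it vanishes on the $2$-cycles of $C_*(M;\Z U)$.
\end{lem}
\begin{proof}
The classifying space $BM$ has fundamental group $U$, and $C_*(M;\Z U)$ is the chain complex of its universal cover. So this complex has $H_0=\Z$ and $H_1=0$, and it becomes a free resolution of $\Z$ after we add generators in degrees at least $3$. Computed with that resolution, $H^2(U;V)$ is the group of $2$-cochains vanishing on all $2$-cycles, modulo coboundaries. The resulting map to $H^2(M;V)$ is the inflation, since augmentation-preserving chain maps from a free complex to a resolution are unique up to homotopy.
\end{proof}

Given an extension $1\to V\to E\to U(M)\to1$, the cocycles representing the inflation of its class are exactly the maps $(m,n)\mapsto t(m)t(n)t(mn)^{-1}$, where $t:M\to E$ lifts $M\to U(M)$ and $t(1)=1$.

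We say that $M$ \textit{has fractions} if
\begin{itemize}
\item[(F1)] $mM\cap nM\neq\emptyset$ for all $m,n\in M$, and
\item[(F2)] $cm=cn$ implies $ma=na$ for some $a\in M$.
\end{itemize}
In this case every element of $U(M)$ has the form $\bar m\bar n^{-1}$, and $\bar m=\bar n$ holds if and only if $ma=na$ for some $a$ \cite[I.2]{gz}.

\begin{lem}\label{fr-lem}
Suppose that $M$ has fractions, and put $U=U(M)$. For every right $M$-module $V$, the natural map $H_*(M;V)\to H_*(U;V\otimes_{\Z M}\Z U)$ is an isomorphism. In particular, $H_*(M)\cong H_*(U)$ and $H_2(M;\Z U)=0$. Two points $y,y'$ of a right $M$-set $Y$ have the same image in $Y\times_MU$ if and only if $y\cdot a=y'\cdot a$ for some $a\in M$.
\end{lem}
\begin{proof}
Consider the category with objects $u\in U$ and a morphism $u\to u\bar a$ for each $a\in M$. It is filtered, by the two facts just recalled. Place a copy of $M$ at each object, and let $a$ act by right multiplication. The maps $m\mapsto\bar mu^{-1}$ identify the colimit with the left $M$-set $U$. Thus $\Z U$ is a flat left $\Z M$-module, and tensoring a free resolution of $V$ with it proves the first assertion. Also, $V\otimes_{\Z M}\Z U$ and $Y\times_MU$ are the corresponding filtered colimits of copies of $V$ and $Y$. The former is $V$ when $V$ is a $U$-module, and the other assertions follow.
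\end{proof}

Finally, we extend Pontryagin products to monoids. For commuting $m,n\in M$, the \textit{Pontryagin product} $\langle m,n\rangle\in H_2(M)$ is the class of $[m|n]-[n|m]$. An \textit{augmented $M$-set} is a right $M$-set $Y$ with a map $y\mapsto s_y\in M$ such that
\begin{equation}\label{aug-eq}
s_y\,m=m\,s_{y\cdot m}\qquad(y\in Y,\ m\in M).
\end{equation}
Define $\tau:C_1(M;\Z Y)\to C_2(M)$ by $\tau(y[m])=[s_y|m]-[m|s_{y\cdot m}]$. By (\ref{aug-eq}),
\begin{align*}
\partial\tau(y[m])&=[s_y]-[s_{y\cdot m}],\\
\tau\partial(y[m|n])&=-\partial\big([s_y|m|n]-[m|s_{y\cdot m}|n]+[m|n|s_{y\cdot mn}]\big).
\end{align*}
Hence $\tau$ induces $\tau_*:H_1(M;\Z Y)\to H_2(M)$. If $M$ is a group, Shapiro's lemma \cite[III.6]{bro} gives
\begin{equation}\label{sh-eq}
\Img\tau_*=\sum_y\langle s_y,\Stab_M(y)\rangle,
\end{equation}
where $y$ runs over any subset of $Y$ meeting every orbit.

Let $D(M,Y)$ be the abelian group obtained from $C_2(M)/\partial C_3(M)$ by adding generators $b_y$ ($y\in Y$) and relations
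\begin{equation}\label{rel-eq}
b_y+[s_y|m]=[m|s_{y\cdot m}]+b_{y\cdot m}.
\end{equation}
Setting $\partial b_y=-[s_y]$ defines $\partial:D(M,Y)\to C_1(M)$, whose kernel we denote by $Z(M,Y)$. This is an algebraic counterpart of the second homology of the spaces constructed for groups in \cite{evw,nos}.

\begin{lem}\label{z-lem}
There is a natural exact sequence
$$H_1(M;\Z Y)\xrightarrow{\tau_*}H_2(M)\to Z(M,Y)\to H_0(M;\Z Y)\to H_1(M).$$
If the classes of the $[s_y]$ generate $H_1(M)$, then the last map and $\partial:D(M,Y)\to C_1(M)$ are surjective.
\end{lem}
\begin{proof}
Identifying $b_y$ with $y\in\Z Y$, we can write (\ref{rel-eq}) as $\tau(c)=\partial c$ for $c\in C_1(M;\Z Y)$. If $Z_1$ is the group of cycles in $C_1(M;\Z Y)$, we therefore have an exact sequence
$$0\to C_2(M)/(\partial C_3(M)+\tau Z_1)\to D(M,Y)\to H_0(M;\Z Y)\to0.$$
Map it by $\partial$ to $0\to C_1(M)\to C_1(M)\to0\to0$ and apply the snake lemma. The connecting map sends the class of $y$ to that of $-[s_y]$.
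\end{proof}

%------------------------------------------------------------------
\section{Structure groups of solutions}\label{main-sec}
Let $(X,r)$ be a left non-degenerate solution, and put $G=G(X,r)$. By (\ref{der-eq}), the defining relations of $G$ are
\begin{equation}\label{g-eq}
e_xe_{\lambda_x^{-1}(y)}=e_ye_{\lambda_y^{-1}(x*y)}.
\end{equation}
By (S1), $e_x\mapsto\lambda_x$ defines an epimorphism $G\to L$, through which $G$ acts wherever $L$ does.

Let $W$ be the monoid with generators $X$ and relations $xy=y(x*y)$. By (S2), $L$ acts on $W$ by automorphisms, letter by letter. By (S3), $x\cdot y=x*y$ defines a right action of $W$ on $X$, and induction on the length of $w$ gives $xw=w(x\cdot w)$. By (\ref{g-eq}), (S1), and (S2), the formulae
$$g\cdot x=g\,e_{g^{-1}(x)},\qquad f\cdot x=f\,\lambda_{f^{-1}(x)}$$
define right actions of $W$ on $G$ and on $L$. All three actions are equivariant: $g(\xi\cdot w)=(g\xi)\cdot g(w)$ for $g\in G$ and $\xi$ in $X$, $G$, or $L$. Put
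$$\theta(w)=1_G\cdot w,\qquad\lambda_w=1_L\cdot w,\qquad v\circ w=v\,\lambda_v(w).$$
Then $\lambda_w$ is the image of $\theta(w)$ in $L$, and equivariance gives
\begin{equation}\label{th-eq}
\theta(v\circ w)=\theta(v)\theta(w),\qquad\lambda_{v\circ w}=\lambda_v\lambda_w.
\end{equation}
Thus $(W,\circ)$ is a monoid. It is generated by $X$, because $wx=w\circ\lambda_w^{-1}(x)$. This is the structure monoid in the form used in \cite{jkv,cjvv}.

We call a quotient monoid $\pi:W\to N$ \textit{admissible} if $\pi(v)=\pi(w)$ implies
$$x\cdot v=x\cdot w\ \ (x\in X),\qquad\lambda_v=\lambda_w,\qquad\pi(f(v))=\pi(f(w))\ \ (f\in L).$$
Let $\Inn^+(X,r)$ be the monoid of transformations of $X\sqcup L$ induced by $W$. Let $\bInn{}^+(X,r)$ be the image of $W$ in $\ZO\times\Inn^+(X,r)$, where $x$ has first component $[x]$. Both are admissible by equivariance. Since $f\cdot w=f\lambda_{f^{-1}(w)}$, every admissible monoid maps onto $\Inn^+(X,r)$.

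Fix an admissible $N$ and put $s_x=\pi(x)$. Then $X$ is an augmented $N$-set with $H_0(N;\Z X)=\ZO$, and $L$ acts on $N$, $D(N,X)$, and $Z(N,X)$. Let $N_\circ$ be the set $N$ with the induced product $m\circ n=m\,\lambda_m(n)$. We put $\Gamma=U(N_\circ)$ and write $\gamma_n\in\Gamma$ for the image of $n$. The group $\Gamma$ acts through $\gamma_n\mapsto\lambda_n\in L$. In $W$ we have
\begin{equation}\label{w-eq}
x\circ\lambda_x^{-1}(y)=xy=y(x*y)=y\circ\lambda_y^{-1}(x*y).
\end{equation}
So there is an epimorphism $\psi:G\to\Gamma$ with $\psi(\theta(w))=\gamma_{\pi(w)}$.

The two products are compared by the $\Gamma$-equivariant map $j:C_*(N_\circ;\Z\Gamma)\to C_*(N)$,
$$j(\gamma[n_1|n_2|n_3|\cdots])=[\gamma(n_1)\,|\,\gamma\lambda_{n_1}(n_2)\,|\,\gamma\lambda_{n_1}\lambda_{n_2}(n_3)\,|\cdots].$$
It commutes with each face map, by the definition of $\circ$. We write $j_*$ for the induced map $H_2(N_\circ;\Z\Gamma)\to H_2(N)$, and also for its composite with $H_2(N)\to Z(N,X)$. By the Hurewicz theorem, its source is $\pi_2(BN_\circ)$.

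By Lemma \ref{z-lem}, we can choose $d_n\in D(N,X)$ with $\partial d_n=-[n]$ and $d_1=0$. Define
$$\varphi(m,n)=[m|\lambda_m(n)]+d_m+\lambda_m(d_n)-d_{m\circ n}\ \in Z(N,X).$$
As a map $C_2(N_\circ;\Z\Gamma)\to D(N,X)$, this is $j+d\partial$, where $d(\gamma[n])=\gamma(d_n)$. Hence
\begin{equation}\label{ev-eq}
\varphi(z)=j(z)\quad\text{for every $2$-cycle $z$ of $C_*(N_\circ;\Z\Gamma)$}.
\end{equation}
In particular $\varphi$ vanishes on boundaries, so it is a $2$-cocycle of $N_\circ$ with values in $Z(N,X)$. Another choice of the $d_n$ changes it by a coboundary.

\begin{thm}\label{main-thm}
Let $(X,r)$ be a left non-degenerate solution and $N$ an admissible monoid. The kernel $K$ of $\psi:G(X,r)\to\Gamma$ is abelian, and there is an isomorphism of $\Gamma$-modules
\begin{equation}\label{main-eq}
K\cong Z(N,X)/\Img j_*.
\end{equation}
Consequently, there is an exact sequence
\begin{equation}\label{main-seq}
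0\to\frac{H_2(N)}{\Img\tau_*+\Img j_*}\to K\to\ZO\to H_1(N)\to0,
\end{equation}
and for $N=\bInn{}^+(X,r)$ we have $K\cong H_2(N)/(\Img\tau_*+\Img j_*)$. Under {\rm(\ref{main-eq})}, the class of the extension
$$1\to K\to G(X,r)\to\Gamma\to1$$
is the unique element of $H^2(\Gamma;K)$ whose inflation to $N_\circ$ is represented by $\varphi$.
\end{thm}

\subsection{Proof of Theorem \ref{main-thm}}
As in \cite{ish}, we construct a surjection onto the kernel and then a left inverse. The five-term sequence used there requires a central extension, so we begin instead by finding the elements of $K$. Write $v\equiv w$ if $\pi(v)=\pi(w)$, and in this case put
$$\kappa(v,w)=\theta(v)\theta(w)^{-1}\in K.$$
Clearly $\kappa(u,v)\kappa(v,w)=\kappa(u,w)$.

\begin{lem}\label{k-lem}
For $v\equiv w$, $v'\equiv w'$, and $g\in G$, we have
\begin{gather}
\kappa(v,w)\kappa(v',w')=\kappa(vv',ww')=\kappa(v',w')\kappa(v,w),\label{k1-eq}\\
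g\,\kappa(v,w)\,g^{-1}=\kappa(g(v),g(w)).\label{k2-eq}
\end{gather}
Every element of $K$ has the form $\kappa(v,w)$. In particular, $K$ is abelian.
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{k0-eq}
\kappa(vu,wu)=\kappa(v,w)=\kappa(uv,uw)\qquad(u\in W).
\end{equation}
The first equality follows from $\theta(vu)=\theta(v)\theta(\lambda_v^{-1}(u))$ and $\lambda_v=\lambda_w$. For the second we may assume that $u=x\in X$. Then $xv=vy$ and $xw=wy$ with the same $y=x\cdot v=x\cdot w$, so the first equality applies.

Now (\ref{k1-eq}) follows by the Eckmann--Hilton argument: apply (\ref{k0-eq}) to
$$\kappa(vv',wv')\kappa(wv',ww')=\kappa(vv',ww')=\kappa(vv',vw')\kappa(vw',ww').$$
Since $e_x\theta(v)=\theta(x\,\lambda_x(v))$, the equation (\ref{k0-eq}) also gives (\ref{k2-eq}) for $g=e_x$. The elements $g$ satisfying (\ref{k2-eq}) for all pairs $v\equiv w$ form a subgroup, because $G$ permutes these pairs. So (\ref{k2-eq}) holds in general.

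Thus the elements $\kappa(v,w)$ form an abelian normal subgroup $K_0$ of $G$, contained in $K$. By (\ref{th-eq}), $\theta$ induces a homomorphism $N_\circ\to G/K_0$, and hence a homomorphism $\Gamma\to G/K_0$. Its composite with $\psi$ is the projection $G\to G/K_0$, so $K=K_0$.
\end{proof}

From now on we write $K$ additively, and abbreviate $D=D(N,X)$ and $Z=Z(N,X)$. Since $\partial C_3(N)$ vanishes in $D$, the product $(d,m)(d',n)=(d+d'+[m|n],mn)$ makes $D\times N$ a monoid. By (\ref{rel-eq}), the elements $(b_x,s_x)$ satisfy the relations of $W$. We obtain a map $\delta:W\to D$ with
\begin{equation}\label{de-eq}
\delta(x)=b_x,\qquad\delta(vw)=\delta(v)+\delta(w)+[\pi(v)|\pi(w)].
\end{equation}
By induction on length, $\delta$ is $L$-equivariant and $\partial\delta(w)=-[\pi(w)]$. Fix a set-theoretic section $\sigma:N\to W$ of $\pi$ with $\sigma(1)=1$. We may take $d_n=\delta(\sigma(n))$, and then
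\begin{equation}\label{ph-eq}
\varphi(m,n)=\delta(\sigma(m)\circ\sigma(n))-\delta(\sigma(m\circ n)).
\end{equation}

\begin{lem}\label{p-lem}
The group $Z$ is generated by the elements $\delta(v)-\delta(w)$ with $v\equiv w$. There is a surjective $\Gamma$-homomorphism $p:Z\to K$ which sends $\delta(v)-\delta(w)$ to $\kappa(v,w)$.
\end{lem}
\begin{proof}
Define $\eta:C_1(N)\to D$ by $\eta[n]=d_n$. Then $\partial\eta=-{\rm id}$, so ${\rm id}+\eta\partial$ projects $D$ onto $Z$. It sends $b_x$ to $\delta(x)-\delta(\sigma(s_x))$, and $[m|n]$ to $\delta(\sigma(m)\sigma(n))-\delta(\sigma(mn))$. This proves the first assertion.

Put $k(w)=\kappa(w,\sigma\pi(w))$, and define $p$ on the generators of $D$ by
$$p(b_x)=k(x),\qquad p[m|n]=\kappa(\sigma(m)\sigma(n),\sigma(mn)).$$
By (\ref{k1-eq}), we have
\begin{equation}\label{p-eq}
k(vw)=k(v)+k(w)+p[\pi(v)|\pi(w)].
\end{equation}
So the pullback of $p$ to $C_2(W)$ is a coboundary. As $\pi$ is surjective, $p$ vanishes on $\partial C_3(N)$. Applying (\ref{p-eq}) to both sides of $xw=w(x\cdot w)$ shows that $p$ respects (\ref{rel-eq}). Hence $p$ is well defined on $D$.

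Comparing (\ref{de-eq}) with (\ref{p-eq}), we find $p\delta=k$. Therefore $p(\delta(v)-\delta(w))=\kappa(v,w)$ for $v\equiv w$. By Lemma \ref{k-lem}, the restriction of $p$ to $Z$ is surjective and equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
The map $t=\theta\sigma:N_\circ\to G$ lifts $N_\circ\to\Gamma$. By (\ref{ph-eq}), (\ref{th-eq}), and Lemma \ref{p-lem},
$$p\varphi(m,n)=t(m)t(n)t(m\circ n)^{-1}.$$
Thus $p\varphi$ represents the inflation of the class of $G$. By Lemma \ref{hopf-lem} and (\ref{ev-eq}), $p$ vanishes on $\Img j_*$. It therefore induces a surjection $\bar p:K'\to K$, where $K'=Z/\Img j_*$.

We show that $\bar p$ is injective. By Lemma \ref{hopf-lem} and (\ref{ev-eq}) again, the class of $\varphi$ with values in $K'$ is inflated from $\Gamma$. So there are a group extension $1\to K'\to G'\to\Gamma\to1$ and a lift $t':N_\circ\to G'$ with $t'(1)=1$ and $t'(m)t'(n)=\varphi(m,n)t'(m\circ n)$. Define $\theta':W\to G'$ by
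$$\theta'(w)=(\delta(w)-d_{\pi(w)})\,t'(\pi(w)),$$
where the first factor is read in $K'$. For $m=\pi(v)$ and $n=\pi(w)$, we have
\begin{align*}
\theta'(v)\theta'(w)&=\big(\delta(v)-d_m+\lambda_m(\delta(w)-d_n)+\varphi(m,n)\big)\,t'(m\circ n)\\
&=\big(\delta(v)+\lambda_m(\delta(w))+[m|\lambda_m(n)]-d_{m\circ n}\big)\,t'(m\circ n)\\
&=\theta'(v\circ w).
\end{align*}
By (\ref{w-eq}), $q(e_x)=\theta'(x)$ defines a homomorphism $q:G\to G'$. Since $X$ generates $(W,\circ)$, we have $q\theta=\theta'$. Hence $q(\kappa(v,w))=\delta(v)-\delta(w)$ in $K'$, and Lemma \ref{p-lem} shows that $q\bar p$ is the identity of $K'$.

This proves (\ref{main-eq}) and identifies the inflation of the extension class. Uniqueness follows from Lemma \ref{hopf-lem}, and (\ref{main-seq}) from Lemma \ref{z-lem}. If $N=\bInn{}^+(X,r)$, the projection $N\to\ZO$ shows that $\ZO\to H_1(N)$ is injective, which gives the remaining isomorphism.
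\end{proof}

\subsection{Preparation for applications}
We call a left non-degenerate solution \textit{tame} if $\Inn^+(X,r)$ satisfies (F2). For such solutions, Theorem \ref{main-thm} can be stated entirely in terms of groups.

\begin{lem}\label{tame-lem}
A left non-degenerate solution is tame if $X$ is finite, if $r$ is surjective, or if $x*x=x$ for all $x$. For a tame solution and any admissible $N$, both $N$ and $N_\circ$ have fractions.
\end{lem}
\begin{proof}
Let $N$ be admissible and $c=s_{x_1}\cdots s_{x_k}\in N$. By (\ref{aug-eq}),
\begin{equation}\label{ore-eq}
cn=n\,s_{x_1\cdot n}\cdots s_{x_k\cdot n}.
\end{equation}
So $N$ always satisfies (F1), and so does $N_\circ$ because $m\circ N=mN$.

Take $N=\Inn^+(X,r)$. If $X$ is finite, then so is $N$. Let $I$ be a nonempty right ideal of least cardinality. By (F1), every nonempty right ideal meets $I$ and hence contains it. Therefore $cI=I$ for every $c$, and left multiplication permutes $I$. If $cm=cn$ and $a\in I$, then $ma,na\in I$ and $cma=cna$, so $ma=na$.

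In the other two cases, each $x$ equals $y*x$ for some $y$; for surjective $r$ this follows from (\ref{der-eq}). If $s_xm=s_xn$, acting on $y$ gives $x\cdot m=x\cdot n$. Then (\ref{aug-eq}) gives $ma=na$ with $a=s_{x\cdot m}$. Induction on the length of $c$ proves (F2).

Now let the solution be tame, let $N$ be admissible, and suppose $cm=cn$. There is $a\in N$ such that $ma$ and $na$ have the same image in $\Inn^+(X,r)$. By (\ref{ore-eq}), $cma=mac'$ and $cna=nac'$ with the same $c'$. Thus $mac'=nac'$, and $N$ satisfies (F2).

Finally, if $c\circ m=c\circ n$, then $\lambda_m=\lambda_n$ and $\lambda_c^{-1}(c)m=\lambda_c^{-1}(c)n$. So $ma=na$ for some $a$, that is, $m\circ\lambda_m^{-1}(a)=n\circ\lambda_m^{-1}(a)$.
\end{proof}

For an admissible $N$, put $H=U(N)$ and $X_H=X\times_NH$. By (\ref{aug-eq}), the map $(x,h)\mapsto h^{-1}\bar s_xh$ makes $X_H$ an augmented $H$-set. The group $L$ acts compatibly on $H$ and $X_H$. We write $\Stab_H(x)$ for the stabilizer of the image of $x$ in $X_H$. In the tame case, Lemma \ref{fr-lem} gives
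\begin{equation}\label{st-eq}
\Stab_H(x)=\{\bar m\bar n^{-1}\mid m,n\in N,\ x\cdot m=x\cdot n\}.
\end{equation}

\begin{thm}\label{tame-thm}
Let $(X,r)$ be tame and $N$ admissible. Then $\Gamma$ is the subgroup of $H\rtimes L$ generated by the pairs $(\bar s_x,\lambda_x)$. We have $K\cong Z(H,X_H)$, and there is an exact sequence
$$0\to H_2(H)\Big/\sum_{x\in X}\langle\bar s_x,\Stab_H(x)\rangle\to K\to\ZO\to H_{\rm ab}\to0.$$
As an extension of $\Gamma$, the group $G(X,r)$ is equivalent to
$$E=\{(d,h,f)\mid d\in D(H,X_H),\ (h,f)\in\Gamma,\ \partial d=-[h]\}$$
with the product $(d,h,f)(d',h',f')=(d+f(d')+[h|f(h')],\,hf(h'),\,ff')$.
\end{thm}
\begin{proof}
Consider the homomorphism $\Gamma\to H\rtimes L$ given by $\gamma_n\mapsto(\bar n,\lambda_n)$. Every element of $\Gamma$ has the form $\gamma_m\gamma_n^{-1}$. If this element is in the kernel, then $\lambda_m=\lambda_n$ and $ma=na$ for some $a$. Hence $m\circ\lambda_m^{-1}(a)=n\circ\lambda_m^{-1}(a)$, and $\gamma_m=\gamma_n$.

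By Lemmas \ref{tame-lem} and \ref{fr-lem}, $H_2(N_\circ;\Z\Gamma)=0$, so $K\cong Z(N,X)$. By Lemmas \ref{fr-lem} and \ref{z-lem} and the five lemma, the natural map $\iota:D(N,X)\to D(H,X_H)$ restricts to an isomorphism $Z(N,X)\cong Z(H,X_H)$. The exact sequence follows from Lemma \ref{z-lem} and (\ref{sh-eq}).

The product on $E$ is associative because $\partial C_3(H)$ vanishes in $D(H,X_H)$. By Lemma \ref{z-lem}, the fibres of $E\to\Gamma$ are nonempty cosets of $Z(H,X_H)$. So $E$ is a group extension of $\Gamma$ by this module. The lift $n\mapsto(\iota(d_n),\bar n,\lambda_n)$ has cocycle $\iota\varphi$, and the uniqueness in Theorem \ref{main-thm} completes the proof.
\end{proof}

\begin{rem}\label{rack-rem}
Let $X$ be a rack, $r(x,y)=(y,x*y)$, and $N=\bInn{}^+(X,r)$. Then $L$ is trivial and $N_\circ=N$. This monoid has fractions, and it is a submonoid of $\bInn(X)$ which generates it as a group. So $\Gamma=H=\bInn(X)$, and $K$ is the central subgroup (\ref{ish-eq}). The cocycle $\varphi$ sends each $2$-cycle of $N$ to its own class. This is \cite[Theorem 3.1]{ish}.
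\end{rem}

\begin{rem}\label{emb-rem}
For $N=W$, Lemma \ref{k-lem} gives $K=0$. Thus $G(X,r)$ embeds in $\As(X)\rtimes L$ for every tame solution. For bijective non-degenerate solutions this is due to \cite{lyz,sol}.
\end{rem}

\subsection{Sharpness of Theorem \ref{main-thm}}\label{sharp-sec}
One might hope to simplify Theorem \ref{main-thm} by omitting $j_*$, by using Theorem \ref{tame-thm} in all cases, or by dropping non-degeneracy. None of these is possible.

The first two examples use an equivariant version of the self-distributive operation on injections (see \cite{deh}). Let $Q$ be a group and $\Omega=Q\times\Z$. Let $X_Q$ be the monoid of injections $\Omega\to\Omega$, acting on the right, that commute with left multiplication by $Q$. Define $x*y\in X_Q$ to send $\omega\cdot y$ to $\omega\cdot xy$ and to fix every point outside the image of $y$. Then
$$xy=y(x*y),\qquad(x*y)*z=x*(yz),$$
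and these identities imply (S3). So $r(x,y)=(y,x*y)$ is a solution, for which the monoid $X_Q$ itself is admissible. Let $\xi\in X_Q$ be the shift $(q,i)\mapsto(q,i+1)$.

\begin{lem}\label{inj-lem}
The group $\As(X_Q)$ is abelian.
\end{lem}
\begin{proof}
By Lemma \ref{k-lem}, it suffices to show that $U(X_Q)$ is trivial. If $x$ and $y$ agree on $Q\times A$ for an infinite $A\subset\Z$, then $cx=cy$ for any $c\in X_Q$ with image $Q\times A$, so $\bar x=\bar y$.

Given $x$, choose an infinite $A$ such that $A\cup A'$ has infinite complement, where $(Q\times A)\cdot x=Q\times A'$. Split this complement into two infinite sets $B$ and $B'$. There is $y\in X_Q$ that agrees with $x$ on $Q\times A$, is the identity on $Q\times B$, and maps the rest of $\Omega$ into $Q\times B'$. Hence $\bar x=\bar y=1$.
\end{proof}

\begin{prop}
There is a left non-degenerate solution such that, for $N=\bInn{}^+(X,r)$, we have $K=0$ but $H_2(N)/\Img\tau_*\neq0$.
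\end{prop}
\begin{proof}
Take $X=X_Q$ with $Q=\{\pm1\}$, and $r(x,y)=(y,x*y)$. By Lemma \ref{inj-lem}, the composite $G\to\Gamma\to\ZO$ is bijective, so $K=0$.

For $y\in X$, write $(1,i)\cdot y=(\epsilon_i,a_i)$. If $x$ interchanges $(q,i)$ and $(q,i')$ for both $q$ and fixes the other points, then $x*y$ determines $\{a_i,a_{i'}\}$ and $\epsilon_i\epsilon_{i'}$. So the map $x\mapsto x*y$ determines $y$ up to sign. As $y$ and $-y$ give the same map, $\Inn^+(X,r)=X_Q/\{\pm1\}$.

For $n\in N$, choose a representative $t(n)\in X_Q$ of its image in this quotient, with $t(1)=1$. Then $t(m)t(n)=\beta(m,n)t(mn)$ defines a $2$-cocycle $\beta$ with values in $\{\pm1\}$. Write $x=\chi(x)t(s_x)$ with $\chi(x)=\pm1$. The identity $x\,t(n)=t(n)(x\cdot n)$ gives
$$\beta(\tau(x[n]))=\chi(x\cdot n)\chi(x)^{-1}.$$
Hence $\beta$ is trivial on $\Img\tau_*$. On the other hand, $\zeta:(q,i)\mapsto((-1)^iq,i)$ satisfies $\xi\zeta=-\zeta\xi$. So $s_\xi$ and $s_\zeta$ commute in $N$, and $\beta(\langle s_\xi,s_\zeta\rangle)=-1$.
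\end{proof}

\begin{prop}
For every group $Q$, there is a left non-degenerate solution such that the kernel of $G(X,r)\to\As(X)\rtimes L$ has a subgroup mapping onto $[Q,Q]$.
\end{prop}
\noindent If $[Q,Q]$ is non-abelian, the kernel of $G(X,r)\to U(N)\rtimes L$ is then non-abelian for every admissible $N$. So Theorem \ref{tame-thm} fails without tameness.
\begin{proof}
Let $X=X_Q$. Write $\omega_x=1_\Omega\cdot x=(q_x,i_x)$, put $\lambda_x(y)=y*\xi^{i_x}$, and define $r$ by (\ref{der-eq}). The $\lambda_x$ are bijections satisfying (S2). Since $(\omega_x\omega)\cdot\lambda_x(y)=\omega_x(\omega\cdot y)$, we have
$$\omega_x\,\omega_{\lambda_x^{-1}(y)}=1_\Omega\cdot xy=1_\Omega\cdot y(x*y)=\omega_y\,\omega_{\lambda_y^{-1}(x*y)}.$$
The $\Z$-component gives (S1), so $r$ is a solution by Lemma \ref{der-lem}. The same equation shows that $e_x\mapsto\omega_x$ defines a homomorphism $G\to\Omega$. It is surjective because the right translations of $\Omega$ belong to $X$.

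The group $L$ is generated by $y\mapsto y*\xi$, so it is cyclic and acts trivially on $\As(X)=\ZO$. Thus $\As(X)\rtimes L$ is abelian. The kernel in question contains $[G,G]$, which maps onto $[\Omega,\Omega]=[Q,Q]$.
\end{proof}

For the last example, let $(X_0,r_0)$ be any solution and $Q$ a group. Define a solution on $X_0\times Q$ by
$$r((x,q),(y,q'))=((x',q'),(y',q)),\quad\text{where }(x',y')=r_0(x,y).$$
The maps $\lambda_{(x,q)}$ and $\rho_{(x,q)}$ do not depend on $q$, even when extended to words of any length. So no monoid of transformations generated by these maps detects the elements $c_q=e_{(x,q)}e_{(x,1)}^{-1}$. If $r_0$ is left non-degenerate, then these elements lie in $K$ for $N=\Inn^+(X_0\times Q,r)$, and they commute by Theorem \ref{main-thm}.

\begin{prop}
There are a solution $(X_0,r_0)$ with $r_0^2={\rm id}$ and a point $x\in X_0$ such that, for every group $Q$, the subgroup generated by the $c_q$ maps onto $Q$.
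\end{prop}
\begin{proof}
Let $X_0=\mathbb{N}^2$. We let $(a,b)\in X_0$ act on pairs of lists indexed by $\mathbb{N}$ as the following move: remove the entry in position $a$ of the first list, and insert it at position $b$ of the second list.

A sequence of $k$ moves transfers $k$ entries. Record their original positions in the first list and their final positions in the second list, in the order of transfer. This gives a bijection between $X_0^k$ and the pairs of $k$-tuples of distinct natural numbers. So the symmetric group $S_k$ acts on $X_0^k$ by changing the order of transfer, and this does not change the composite move. Let $r_0$ be the action of the transposition for $k=2$. Applying $r_0$ to the $i$th and $(i+1)$st moves exchanges these two transfers and nothing else, so it is the action of $(i\ i+1)$. Hence $r_0$ is an involutive solution.

Now take lists with entries in $Q$. Let $((a,b),q)$ perform the move $(a,b)$ and multiply the transferred entry on the right by $q$. These maps are bijections of $Q^{\mathbb{N}}\times Q^{\mathbb{N}}$, and they satisfy the defining relations of the structure group. For $x=(0,0)$, the element $c_q$ multiplies the initial entry of the first list by $q$ and changes nothing else.
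\end{proof}

%------------------------------------------------------------------
\section{Applications}\label{ap-sec}
We now apply Theorem \ref{tame-thm} to three families. In each case the extension is the explicit group $E$ of that theorem.

\subsection{Finite solutions}\label{fin-sec}
Let $(X,r)$ be finite and left non-degenerate. Take $N=\Inn^+(X,r)$ and $H=U(N)$. The image of a finite monoid in a group is a subgroup, so $N\to H$ is surjective and $H$ is finite.

We can describe $H$ as a permutation group. Choose $a$ in the least right ideal $I$ from the proof of Lemma \ref{tame-lem}, and identify $\xi,\xi'\in X\sqcup L$ when $\xi\cdot a=\xi'\cdot a$. Since $a$ is a right multiple of every element of $N$, Lemma \ref{fr-lem} identifies the quotient with $(X\sqcup L)\times_NH$. Two elements $m,n$ act equally on it if and only if $ma=na$, that is, $\bar m=\bar n$. So $H$ is the permutation group of this finite set generated by the $s_x$, and $\Stab_H(x)$ is an ordinary point stabilizer.

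\begin{thm}[Theorem \ref{fin-thm0}]
The group $\Gamma=\langle(\bar s_x,\lambda_x)\mid x\in X\rangle\subset H\rtimes L$ is finite, and as an abelian group
$$K\cong\Z^{|\mathcal{O}_X|}\oplus\Big(H_2(H)\Big/\sum_{x\in X}\langle\bar s_x,\Stab_H(x)\rangle\Big).$$
\end{thm}
\begin{proof}
The solution is tame by Lemma \ref{tame-lem}, so Theorem \ref{tame-thm} applies. As $H_{\rm ab}$ is finite, the image of $K$ in $\ZO$ is free of rank $|\mathcal{O}_X|$. It therefore splits off.
\end{proof}

\subsection{Alexander solutions}
Let $V,\mu,\nu$, and $T=\mu\nu$ be as in Theorem \ref{alex-thm0}. On $X=V$, put $r(x,y)=((1-T)x+\mu y,\nu x)$. Then
$$\lambda_x(z)=\mu z+(1-T)x,\qquad x*y=Tx+(1-T)y.$$
The conditions (S2) and (S3) are immediate. Both sides of (S1) equal $z\mapsto\mu^2z+(1-T)(Tx+y)$. So $r$ is a solution, and it is tame because $x*x=x$. It is bijective only if $\nu$ is. Since $x*y=x+(1-T)(y-x)$, we have $\mathcal{O}_X=V_T$.

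\begin{thm}[Theorem \ref{alex-thm0}]
For $N=\bInn{}^+(X,r)$, the group $\Gamma$ is the subgroup of $\Z^{\oplus V_T}\rtimes L$ generated by the pairs $([x],\lambda_x)$, and
$$K\cong(\Lambda^2(1-T)V)_T\oplus((1-T)V)^T.$$
If $1-T$ is surjective, then $\Gamma\cong V\rtimes_\mu\Z$.
\end{thm}
\begin{proof}
If $f(z)=\mu^lz+b$, then $(f\cdot x)(z)=\mu^{l+1}z+(b*x)$. So a word $w$ of length $k$ with $0\cdot w=c$ acts by
$$z\cdot w=T^kz+c,\qquad(f\cdot w)(z)=\mu^{l+k}z+T^kb+c.$$
Hence $n\in N$ is determined by its component $\alpha(n)\in\Z^{\oplus V_T}$, which gives $k$, and by $c=0\cdot n=\lambda_n(0)$. Thus $n\mapsto(\alpha(n),\lambda_n)$ embeds $N_\circ$ in $\Z^{\oplus V_T}\rtimes L$. As $N_\circ$ has fractions, $\Gamma$ embeds as well. If $1-T$ is surjective, the image consists of all pairs $(k,\,z\mapsto\mu^kz+c)$ with $k\in\Z$ and $c\in V$, and so is $V\rtimes_\mu\Z$.

To compute $K$, let $X'$ be the Alexander quandle on $V'=V\otimes_{\Z[T]}\Z[T^{\pm1}]$. For any $\Z[T]$-module $B$, inverting $T$ changes neither $B_T$ nor $B^T$, because localization is exact and $T$ acts trivially on both. In particular $\mathcal{O}_{X'}=V_T$, and we have a natural homomorphism $H\to\bInn(X')$.

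This homomorphism is bijective. If $m,n\in N$ have the same image, then $\alpha(m)=\alpha(n)$ and $T^l(0\cdot m-0\cdot n)=0$ for some $l$, so $ms_0^l=ns_0^l$. This proves injectivity. Every point of $X'$ has the form $T^{-l}x$ with $x\in V$, and $\bar s_{T^{-l}x}=\bar s_0^{\,l}\bar s_x\bar s_0^{\,-l}$. This proves surjectivity.

Similarly, $x\cdot m$ and $x\cdot n$ agree in $V'$ if and only if $x\cdot ms_0^l=x\cdot ns_0^l$ for some $l$. By (\ref{st-eq}), $\Stab_H(x)$ is therefore the stabilizer of the image of $x$ in $X'$. These images meet every orbit. So Theorem \ref{tame-thm} and (\ref{sh-eq}) identify $K$ with the group (\ref{ish-eq}) for $X'$. By \cite[Theorem 4.1]{ish}, which computes (\ref{ish-eq}) for every Alexander quandle, this group is
$$(\Lambda^2(1-T)V')_T\oplus((1-T)V')^T.$$
Since $\Lambda^2$ commutes with direct limits, $\Lambda^2(1-T)V'$ is obtained from $\Lambda^2(1-T)V$ by inverting the diagonal action of $T$. We may therefore replace $V'$ by $V$ in both summands.
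\end{proof}

\subsection{Skew braces}
A \textit{skew brace} \cite{gv} is a set $B$ with two group structures $\cdot$ and $\circ$ such that each map $\lambda_a(b)=a^{-1}(a\circ b)$ is an automorphism of $(B,\cdot)$. Then $\lambda_{a\circ b}=\lambda_a\lambda_b$. The solution $r_B$ attached to $B$ is given by (\ref{der-eq}) with these $\lambda_a$ and with $x*y=y^{-1}xy$. It is bijective, and $\mathcal{O}_B$ is the set $\mathcal{C}$ of conjugacy classes of $(B,\cdot)$.

\begin{thm}[Theorem \ref{br-thm0}]
The kernel of the epimorphism $G(B,r_B)\to(B,\circ)$, $e_x\mapsto x$, is isomorphic to
$$B_0(B,\cdot)\oplus{\rm Ker}\big(\Z^{\oplus\mathcal{C}}\to(B,\cdot)_{\rm ab}\big).$$
\end{thm}
\begin{proof}
Let $\pi:W\to(B,\cdot)$ send each generator to itself. In $L$ we have $\lambda_a\cdot x=\lambda_a\lambda_{\lambda_a^{-1}(x)}=\lambda_{ax}$, so $\lambda_w=\lambda_{\pi(w)}$. Moreover $\pi$ is $L$-equivariant, and $w$ acts on $B$ as conjugation by $\pi(w)$. Hence $N=(B,\cdot)$ is admissible, with $H=(B,\cdot)$ and $\Gamma=(B,\circ)$.

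The stabilizers are the centralizers in $(B,\cdot)$. So the first term of the sequence in Theorem \ref{tame-thm} is $B_0(B,\cdot)$. The image of $K$ in $\Z^{\oplus\mathcal{C}}$ is free abelian and splits off.
\end{proof}

\end{document}
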